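# A short proof of the existence of two normalized solutions of the Sobolev critical Schrödinger equation with potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Verzini and Yu proved that the Sobolev critical Schrödinger equation with a weakly attractive potential has a ground state of prescribed small mass. They also found a mountain pass solution when $3\le N\le5$ and the potential is bounded on some ball. We give a short proof of both results. The decisive energy estimate becomes a single computation, the same in all dimensions, which uses no regularity of the potential or of the ground state. As a result, the restriction $N\le 5$ and the local boundedness assumption both disappear.

## 1. Introduction

Let $N\ge3$, $p=\frac{2N}{N-2}$ and $\rho>0$. We look for a real-valued $u\in H^1=H^1(\mathbb R^N)$ and $\lambda\in\mathbb R$ such that

$$-\Delta u+Vu=\lambda u+|u|^{p-2}u \tag{1}$$

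and $\|u\|_2=\rho$. These solutions are the critical points of

$$E(u)=\frac12\int\big(|\nabla u|^2+Vu^2\big)-\frac1p\int|u|^p\qquad\text{on}\qquad M=\{u\in H^1:\|u\|_2=\rho\}.$$

A *ground state* is a critical point of least energy. Let $S$ be the best constant in $S\|u\|_p^2\le\|\nabla u\|_2^2$, and put

$$R=S^{N/4},\qquad W(x)=|x|V(x).$$

Write $f\in L^q+L^\infty_\varepsilon$ if, for every $\varepsilon>0$, $f$ is the sum of an $L^q$ function and a function bounded by $\varepsilon$. We assume throughout that

$$V\in L^{N/2}+L^\infty_\varepsilon,\qquad W\in L^{N}+L^\infty_\varepsilon,\qquad \int\big(|\nabla\psi|^2+V\psi^2\big)<0\ \text{ for some }\psi\in H^1. \tag{H}$$

We use two smallness conditions. They are required for some decompositions $V=V_1+V_2$ and $W=W_1+W_2$ with $V_1\in L^{N/2}$, $W_1\in L^N$ and $V_2,W_2\in L^\infty$:

$$S^{-1}\|V_1^-\|_{N/2}+R^{-2}\rho^2\|V_2^-\|_\infty<\frac2N, \tag{A}$$

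$$\beta:=S^{-1/2}\|W_1\|_N+R^{-1}\rho\|W_2\|_\infty<\frac1{N-1}. \tag{B}$$

**Theorem.** *Let $N\ge3$ and assume (H) and (A).*

1. *$E|_M$ has a local minimizer $u_0$ with energy $m<0$ and multiplier $\lambda_0<0$, and $u_0>0$ a.e.*
2. *If (B) holds, then $u_0$ is a ground state.*
3. *If (B) holds, there is $\bar u\in M$ with $E(\bar u)<m$ such that the mountain pass level*
$$c=\inf\Big\{\max_{[0,1]}E\circ\gamma:\ \gamma\in C([0,1],M),\ \gamma(0)=u_0,\ \gamma(1)=\bar u\Big\}$$
*satisfies $0<c<m+R^2/N$. Equation (1) has a solution $u\in M$ with $E(u)=c$, $\lambda<0$ and $u>0$ a.e.*

For a fixed $V$ satisfying (H), conditions (A) and (B) hold for all small $\rho$. Indeed, moving $V_1\mathbf 1_{\{|V_1|\le L\}}$ into $V_2$, with $L$ large, makes $\|V_1\|_{N/2}$ as small as we like. The same applies to $W$, and then we take $\rho$ small.

### Previous results

Verzini and Yu [VY] assume the inequality in (H), and decompositions as above with $V_2,W_2\to0$ at infinity. This implies (H). Their results, numbered as in the arXiv version, are the following.

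- Theorem 1.3 gives part 1 when $\|V_1^-\|_{N/2}$ and $\rho^2\|V_2^-\|_\infty$ are less than a constant $C_0<\frac2N(S^{-1}+R^{-2})^{-1}$. This implies (A). It gives part 2 when, in addition, $\|W_1\|_N$, $\rho\|W_2\|_\infty$, $\|[(N-4)V_1]^+\|_{N/2}$ and $\rho^2\|[(N-4)V_2]^+\|_\infty$ are small enough. Smallness of the first two is (B).
- Corollaries 1.4 and 1.5 give parts 1 and 2 for small $\rho$. The latter assumes instead that $V\in L^{r_1}$ and $W\in L^{r_2}$, with $N/2<r_1<\infty$ and $N<r_2<\infty$. This also gives (H), by splitting $V$ and $W$ at height $\varepsilon$.
- Theorem 1.6 gives a mountain pass solution if, moreover, $3\le N\le5$ and $V$ is bounded on some ball. Remark 5.8 weakens boundedness to $L^r$ on a ball, with $r>2,4,10$ for $N=3,4,5$ respectively.

The Theorem therefore contains all of these statements.

The case $N\ge6$ was left open in [VY]. Sun, Yao and Zhang [SYZ] treated it under a further condition on $V$, used to estimate the mountain pass level. They also dropped some of the conditions on $V$ in the ground state statement. We do not compare our constants with theirs. For combined nonlinearities see [JL, WW], and for bounded domains see [PVY, SZ, CLY].

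### What is new

The main difficulty is the inequality $c<m+R^2/N$. In [VY, Lemmas 5.3 and 5.4], following [WW], a cut-off bubble is added to $u_0$ and the mass is restored by a dilation. The dilation moves the rough potential. The errors are then controlled by the Pohozaev identity, the continuity of dilations in $L^q$, a sup bound on $u_0$, and asymptotics that depend on the dimension. Two observations replace all of this.

- **The minimizer tells us where to put the bubble.** Testing its equation with $u_0$ shows that $V<\lambda_0$ on a set of positive measure. At a Lebesgue point of this set, the potential term has the favourable sign and can be discarded. This is the term that forces $N\le5$ in [VY].
- **Restoring the mass costs nothing.** On $M$, the energy differs by a constant from the action $J=E-\frac{\lambda_0}2\|\cdot\|_2^2$, and $u_0$ maximizes $J$ on its own ray. So we can normalize by multiplying by a constant.

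The rest of the proof is also shorter. The minimizer comes from the direct method, with no Palais–Smale sequence. Compactness at the level $c$ comes from one splitting of the energy and the Pohozaev functional. This replaces the concentration-compactness lemma and both rescaling analyses in [VY, Lemmas 2.5, 2.6 and 5.7]. A single inequality, (6) below, gives both the ground state property and the boundedness of the Palais–Smale sequence.

The overall scheme is that of [JL, WW, VY], and several ingredients are classical:

- the compactness threshold, and concentration where the linear coefficient is negative [BN];
- the gain from the interaction of a bubble with a first solution [T];
- the truncation of a bubble by subtracting a constant [A];
- the auxiliary dilation variable [J];
- the logarithmic proof of positivity [BP].

On bounded domains with $V=0$, the counterpart of our first observation is the positivity of the multiplier, found in [SZ].

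## 2. Preliminaries

We use the following standard facts.

**(F1) The bubble and Hardy's inequality.** The Aubin–Talenti function $U(x)=[N(N-2)]^{\frac{N-2}4}(1+|x|^2)^{-\frac{N-2}2}$ satisfies $\|\nabla U\|_2^2=\|U\|_p^p=R^2$ (see [St]). Every $u\in H^1$ satisfies $\|u/|x|\|_2\le\frac2{N-2}\|\nabla u\|_2$.

**(F2) Brezis–Lieb lemma** [BL]. If $(u_n)$ is bounded in $L^p$ and $u_n\to u$ a.e., then $\|u_n\|_p^p=\|u\|_p^p+\|u_n-u\|_p^p+o(1)$.

**(F3) Brezis–Kato lemma** [St, Lemma B.3]. If $u\in H^1_{\rm loc}$ solves $-\Delta u=gu$ with $g\in L^{N/2}_{\rm loc}$, then $u\in L^q_{\rm loc}$ for all $q<\infty$.

**(F4) Minimax principle** [G, Theorem 3.2]. Let $F$ be a $C^1$ function on a complete connected Hilbert manifold. Let $c=\inf_\gamma\max F\circ\gamma$, over the paths joining two given points at which $F<c$. If $\gamma_n$ are such paths and $\max F\circ\gamma_n\to c$, then there are points $z_n$ with $F(z_n)\to c$, $\|dF(z_n)\|\to0$ and $\operatorname{dist}(z_n,\gamma_n([0,1]))\to0$.

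We write Sobolev's inequality in the form

$$\|u\|_p^p\le\big(\|\nabla u\|_2/R\big)^{p-2}\,\|\nabla u\|_2^2. \tag{2}$$

Hölder's and Sobolev's inequalities also give

$$\|Wu\|_2\le S^{-1/2}\|W_1\|_N\|\nabla u\|_2+\|W_2\|_\infty\|u\|_2. \tag{3}$$

Note that $Vu\,x\cdot\nabla u=Wu\,\partial_ru$, where $\partial_r$ is the radial derivative. So the Pohozaev functional

$$P(u)=\|\nabla u\|_2^2-\|u\|_p^p+\frac N2\int Vu^2+\int Vu\,x\cdot\nabla u$$

is continuous on $H^1$ and bounded on bounded sets.

**Lemma 1.** *Let $u_n\to u$ weakly in $H^1$ and a.e., and put $v_n=u_n-u$. Then $\int Vu_n^2\to\int Vu^2$, and*

$$E(u_n)=E(u)+\tfrac12\|\nabla v_n\|_2^2-\tfrac1p\|v_n\|_p^p+o(1),$$

$$P(u_n)=P(u)+\|\nabla v_n\|_2^2-\|v_n\|_p^p+o(1).$$

*Proof.* The sequence $v_n^2$ is bounded in $L^1$ and tends weakly to $0$ in $L^{p/2}=(L^{N/2})'$. Hence $\int fv_n^2\to0$ for every $f\in L^{N/2}+L^\infty_\varepsilon$. Taking $f=|V|$ gives $\int Vu_n^2\to\int Vu^2$. Taking $f=W^2$ gives $Wu_n\to Wu$ in $L^2$, so $\int Wu_n\partial_ru_n\to\int Wu\,\partial_ru$. The other terms split by weak convergence and (F2). ∎

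**Lemma 2.** *If $u\in H^1\setminus\{0\}$ solves (1) and $u\ge0$, then $u>0$ a.e. and $\lambda<0$.*

*Proof.* Let $\eta\in C_c^\infty$, $\delta>0$ and $f_\delta=\log(1+u/\delta)$. Test (1) with $\eta^2/(u+\delta)$ and drop the nonlinear term, which is nonnegative. This gives

$$\int|\nabla\eta-\eta\nabla f_\delta|^2\le\int|\nabla\eta|^2+\int(V-\lambda)\frac{u}{u+\delta}\,\eta^2. \tag{4}$$

So $\nabla f_\delta$ is bounded in $L^2$ on each ball as $\delta\to0$. If $\{u=0\}$ had positive measure, Poincaré's inequality would bound $f_\delta$ in $L^2$ on each large ball, since $f_\delta$ vanishes on that set. This is impossible, because $f_\delta\uparrow\infty$ on $\{u>0\}$. Thus $u>0$ a.e.

Letting $\delta\to0$ in (4) now gives $\lambda\int\eta^2\le\int(|\nabla\eta|^2+V\eta^2)$. By density this holds for $\eta=\psi$, so $\lambda<0$. ∎

## 3. The local minimizer: proof of part 1

Let

$$K=\{u\in H^1:\|u\|_2\le\rho,\ \|\nabla u\|_2\le R\},\qquad m=\inf_KE.$$

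The number $m$ is finite. It is negative, because $t\psi\in K$ and $E(t\psi)<0$ for small $t>0$. If $u\in K$ and $\|\nabla u\|_2=R$, then (2), Hölder's inequality and (A) give

$$E(u)\ge\frac{R^2}N-\frac12\Big(S^{-1}\|V_1^-\|_{N/2}R^2+\rho^2\|V_2^-\|_\infty\Big)=:\alpha>0. \tag{5}$$

Take a minimizing sequence $u_n\ge0$ in $K$ that converges weakly and a.e. to some $u_0\in K$, and put $v_n=u_n-u_0$. Then

$$\|\nabla v_n\|_2^2=\|\nabla u_n\|_2^2-\|\nabla u_0\|_2^2+o(1)\le R^2+o(1).$$

By (2), $\|v_n\|_p^p\le\|\nabla v_n\|_2^2+o(1)$. Lemma 1 then gives $E(u_0)\le m$. So $E(u_0)=m<0$, and $\|\nabla u_0\|_2<R$ by (5).

For $t>1$ we have $E(tu_0)\le t^2m<m$, so $tu_0\notin K$. This forces $\|u_0\|_2=\rho$. Hence $u_0$ minimizes $E$ on the open subset $\{\|\nabla u\|_2<R\}$ of $M$, and it solves (1) with some multiplier $\lambda_0$. By Lemma 2, $u_0>0$ a.e. and $\lambda_0<0$. ∎

## 4. The ground state: proof of part 2

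Assume (B). The definitions of $E$ and $P$ give

$$N\Big(E(u)-\frac1pP(u)\Big)=\|\nabla u\|_2^2-\frac{N(N-4)}4\int Wu\,\frac u{|x|}-\frac{N-2}2\int Wu\,\partial_ru.$$

By Hardy's inequality and $|N-4|\le N-2$, the last two terms together are at most $(N-1)\|Wu\|_2\|\nabla u\|_2$ in absolute value. If $\|u\|_2\le\rho$ and $\|\nabla u\|_2\ge R$, then (3) gives $\|Wu\|_2\le\beta\|\nabla u\|_2$. Therefore, with $\kappa=\frac1N\big(1-(N-1)\beta\big)>0$,

$$E(u)-\frac1pP(u)\ge\kappa\|\nabla u\|_2^2\qquad\text{if }\ \|u\|_2\le\rho\ \text{ and }\ \|\nabla u\|_2\ge R. \tag{6}$$

Part 2 is contained in the next lemma.

**Lemma 3.** *If $u\in H^1$ solves (1) and $\|u\|_2\le\rho$, then $P(u)=0$ and $E(u)\ge m$.*

*Proof.* The first claim is the Pohozaev identity, which we verify because $V$ is rough. By (F3) and (3), $\Delta u\in L^2_{\rm loc}(\mathbb R^N\setminus\{0\})$, so $u\in H^2_{\rm loc}(\mathbb R^N\setminus\{0\})$. Multiply (1) by $\chi\,x\cdot\nabla u$, with $\chi\in C_c^\infty(\mathbb R^N\setminus\{0\})$, and integrate by parts:

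$$\int\chi\big(|\nabla u|^2+Vu\,x\cdot\nabla u\big)+\int(\nabla\chi\cdot\nabla u)(x\cdot\nabla u)=\int\operatorname{div}(\chi x)\Big(\frac{|\nabla u|^2-\lambda u^2}2-\frac{|u|^p}p\Big).$$

Take $\chi(x)=\zeta(x/n)-\zeta(nx)$, where $\zeta\in C_c^\infty$ equals $1$ near $0$. As $n\to\infty$, we have $\chi\to1$ and $|x||\nabla\chi|\to0$, boundedly and a.e. By dominated convergence,

$$\|\nabla u\|_2^2+\int Vu\,x\cdot\nabla u=\frac N2\big(\|\nabla u\|_2^2-\lambda\|u\|_2^2\big)-\frac Np\|u\|_p^p=\|u\|_p^p-\frac N2\int Vu^2.$$

The last equality follows by testing (1) with $u$. Thus $P(u)=0$.

If $u\in K$, then $E(u)\ge m$ by definition. Otherwise $E(u)>0$ by (6). ∎

## 5. The energy estimate

This section uses only part 1.

**Proposition 4.** *There is a path $\gamma:[0,2]\to M$ of nonnegative functions with*

$$\gamma(0)=u_0,\qquad E(\gamma(2))<m,\qquad\max E\circ\gamma<m+R^2/N.$$

*Proof.* **The point.** Since $0<\|\nabla u_0\|_2<R$, the equation for $u_0$ and (2) give

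$$\int(V-\lambda_0)u_0^2=\|u_0\|_p^p-\|\nabla u_0\|_2^2<0.$$

So there is a common Lebesgue point $x_0$ of $V$, $u_0$ and $u_0^{p-1}$ with

$$V(x_0)<\lambda_0,\qquad u_0(x_0)>0.$$

**The bubble.** Let $\varepsilon\to0^+$, and put

$$k=\varepsilon^{\frac{N-2}2},\qquad U_\varepsilon(x)=\frac1k\,U\Big(\frac{x-x_0}\varepsilon\Big),\qquad\phi=\big(U_\varepsilon-\sqrt k\big)^+,\qquad a=\int U^{p-1}<\infty.$$

Since $U_\varepsilon\le Ck|x-x_0|^{2-N}$, the support of $\phi$ is a ball of radius $r\to0$, and $\int\phi=O(kr^2)=o(k)$. Hölder's inequality gives $\|\phi\|_2\le Cr\|U\|_p\to0$. By scaling and monotone convergence,

$$\int U_\varepsilon^{p-1}=ak,\qquad\int\phi^{p-1}=k\int\big((U-k^{3/2})^+\big)^{p-1}=ak+o(k).$$

By convexity, $\phi^p\ge U_\varepsilon^p-p\sqrt k\,U_\varepsilon^{p-1}$ everywhere. Also $|\nabla\phi|\le|\nabla U_\varepsilon|$. So (F1) gives

$$\|\nabla\phi\|_2^2\le R^2,\qquad\|\phi\|_p^p\ge R^2-o(k). \tag{7}$$

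The superlevel sets of $\phi$ are balls centred at $x_0$ of radius at most $r$. By the layer cake formula, $\int f\phi^q=(f(x_0)+o(1))\int\phi^q$ whenever $q>0$ and $x_0$ is a Lebesgue point of $f$. Hence, for small $\varepsilon$ and with $b=a\,u_0(x_0)>0$,

$$\int(V-\lambda_0)\phi^2\le0,\qquad\int u_0^{p-1}\phi=o(k),\qquad\int u_0\phi^{p-1}=bk+o(k). \tag{8}$$

**The path.** For $0\le t\le2$ put

$$\gamma(t)=s\,(u_0+t\phi),\qquad s=s(t)=\frac\rho{\|u_0+t\phi\|_2}.$$

Then $s\le1$, and $s\to1$ uniformly in $t$ because $\|\phi\|_2\to0$.

Let $h(t)=t^2/2-t^p/p$. This function increases strictly on $[0,1]$, its maximum over $[0,\infty)$ is $h(1)=1/N$, and $h(2)<0$. Let $J=E-\frac{\lambda_0}2\|\cdot\|_2^2$. The equation for $u_0$ reads

$$\int\big(\nabla u_0\cdot\nabla v+(V-\lambda_0)u_0v\big)=\int u_0^{p-1}v\qquad(v\in H^1).$$

Expand $J(\gamma(t))$ using this identity with $v=u_0$ and $v=\phi$. Discard the term $\int(V-\lambda_0)\phi^2\le0$. For the nonlinear term, use

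$$(y+z)^p-z^p-pyz^{p-1}=p\int_0^y\big((\tau+z)^{p-1}-z^{p-1}\big)\,d\tau\ge y^p\qquad(y,z\ge0)$$

with $y=u_0$ and $z=t\phi$. The result is

$$J(\gamma(t))\le h(s)\|u_0\|_p^p+\frac{(st)^2}2\|\nabla\phi\|_2^2-\frac{(st)^p}p\|\phi\|_p^p+s^2t\int u_0^{p-1}\phi-s^pt^{p-1}\int u_0\phi^{p-1}.$$

The first term is at most $h(1)\|u_0\|_p^p=J(u_0)$, and $J-E$ is constant on $M$. So (7) and (8) give, uniformly in $t\in[0,2]$,

$$E(\gamma(t))\le m+h(st)R^2-b\,t^{p-1}k+o(k).$$

For $t\le\frac12$ we have $h(st)\le h(\frac12)<\frac1N$. For $t\ge\frac12$ we have $h(st)\le\frac1N$, and $-b\,t^{p-1}k+o(k)<0$ for small $\varepsilon$. In both cases $E(\gamma(t))<m+R^2/N$ once $\varepsilon$ is small. Finally, $h(2s)\to h(2)<0$, so $E(\gamma(2))<m$ for small $\varepsilon$. ∎

## 6. The mountain pass solution: proof of part 3

Let $\bar u=\gamma(2)\ge0$. Since $E(\bar u)<m$, we have $\bar u\notin K$. Every path in $M$ from $u_0$ to $\bar u$ therefore meets $\{\|\nabla u\|_2=R\}$. By (5) and Proposition 4,

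$$0<\alpha\le c<m+R^2/N. \tag{9}$$

**A Palais–Smale sequence.** Following [J], put

$$T_\theta u=e^{N\theta/2}u(e^\theta\,\cdot),\qquad F(u,\theta)=E(T_\theta u).$$

The group $T_\theta$ is unitary on $L^2$ and strongly continuous on $H^1$ and $H^{-1}$. The identity $F(u,\theta)=E(u)+\int_0^\theta P(T_\sigma u)\,d\sigma$ holds for $u\in C_c^\infty$ by differentiation, and for $u\in H^1$ by density. So $F$ is $C^1$, with

$$\partial_uF=T_{-\theta}E'(T_\theta u),\qquad\partial_\theta F=P(T_\theta u).$$

Consider paths in $M\times\mathbb R$ from $(u_0,0)$ to $(\bar u,0)$. Their minimax level for $F$ is again $c$, as the maps $u\mapsto(u,0)$ and $(u,\theta)\mapsto T_\theta u$ show. The map $u\mapsto|u|$ is continuous on $M$ and preserves $E$. So we can apply (F4) to paths of the form $(\gamma_n,0)$ with $\gamma_n\ge0$.

This gives points $(w_n,\theta_n)$ with $\theta_n\to0$ and $\|w_n^-\|_2\to0$. For suitable $\lambda_n\in\mathbb R$, the functions $u_n=T_{\theta_n}w_n\in M$ satisfy

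$$E(u_n)\to c,\qquad P(u_n)\to0,\qquad E'(u_n)-\lambda_nu_n\to0\ \text{ in }H^{-1},\qquad\|u_n^-\|_2\to0.$$

**Convergence.** By (6), $(u_n)$ is bounded in $H^1$. Hence $\lambda_n\rho^2=E'(u_n)u_n+o(1)$ is bounded too. Along a subsequence, $\lambda_n\to\lambda$, and $u_n\to u$ weakly and a.e. The limit $u\ge0$ solves (1) and has $\|u\|_2\le\rho$. By Lemma 3, $P(u)=0$ and $E(u)\ge m$.

Put $v_n=u_n-u$, and pass to a subsequence with $\|\nabla v_n\|_2^2\to\ell$. The two formulas of Lemma 1 give

$$\|v_n\|_p^p\to\ell,\qquad c=E(u)+\frac\ell N\ge m+\frac\ell N.$$

So $\ell<R^2$ by (9). But (2) gives $\ell\le(\ell/R^2)^{(p-2)/2}\,\ell$, and therefore $\ell=0$.

Thus $E(u)=c>0$, so $u\ne0$. By Lemma 2, $u>0$ a.e. and $\lambda<0$. Since $\ell=0$ and $\int Vu_n^2\to\int Vu^2$,

$$\lambda\rho^2=\lim E'(u_n)u_n=E'(u)u=\lambda\|u\|_2^2.$$

Hence $u\in M$, and the Theorem is proved. ∎

**Remark (choice of endpoints).** The paths in [VY] join two dilates of a fixed function. Let $0\le w\in M$, and suppose that $\beta<\frac2{N(N+4)}$, a smallness condition of the kind allowed there. For large $\theta$, the endpoints $T_{-\theta}w$ and $T_\theta w$ give the same level $c$. To see this, we join them to $u_0$ and $\bar u$ within $M\cap\{E<c\}$.

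By Hardy's inequality and (3), $|\int Vv^2|\le2\beta R^2$ for $v\in K$. With (2), this gives $c\ge(\frac1N-\beta)R^2$ and $\|\nabla u_0\|_2^2\le N\beta R^2$. So every $v\in M$ with $\|\nabla v\|_2\le\|\nabla u_0\|_2$ has $E(v)\le(\frac N2+1)\beta R^2<c$. For large $\theta$, this bound holds along the dilation from $u_0$ to $T_{-\theta}u_0$, and along the image under $T_{-\theta}$ of a fixed path in $M$ from $u_0$ to $w$.

By (6), $e^{-p\theta}E(T_\theta\bar u)$ decreases for $\theta\ge0$, so $E(T_\theta\bar u)$ stays negative. For large $\theta$, the energy is also negative on the image under $T_\theta$ of a fixed path in $M$ from $\bar u$ to $w$.
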